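# The Vacuum Constraints in a Fixed Conformal Class and the Extension of Asymptotically Flat Ends

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask which asymptotically flat ends occur among maximal vacuum initial data on ${\bf R}^3$ in a given conformal class. There is a threshold $E_*(q)$, depending only on the ten conformal charges $q$ of the end, with the following property. An end of ADM energy $E>E_*(q)$ agrees *exactly*, outside a compact set, with a smooth global solution in the same class. An end with $E<E_*(q)$ does not. In particular, the higher multipole moments are subject to no restriction. The proof rests on a local gluing theorem for the nonlinear constraints which changes neither the conformal metric nor the mean curvature and needs no smallness or genericity assumption.

MSC numbers: 83C05, 83C40, 35J61

## 1 Introduction

Let $g$ be a smooth metric on ${\bf R}^3$, with derivative $D$ and scalar curvature $\mathcal R$. The pair $(\phi^4g,\phi^{-2}P)$, $\phi>0$, is a maximal vacuum initial data set when

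$$
\operatorname{div}P=0,\qquad \operatorname{tr}P=0,\qquad H(\phi,P):=-8\Delta\phi+\mathcal R\phi-|P|^2\phi^{-7}=0 . \tag{1.1}
$$

The first two equations say that $P$ is transverse and trace-free (TT). The system is covariant under $(g,\phi,P)\to(u^4g,\phi/u,u^{-2}P)$, which multiplies $H$ by $u^{-5}$. We assume

$$
g-\delta=O^\infty(r^{-\tau}),\qquad \tau>2, \tag{1.2}
$$

where $O^\infty$ means that each derivative gains a power of $r$. We also assume that $\psi^4g$ is scalar-flat for some $\psi>0$ tending to 1, since otherwise (1.1) has no asymptotically flat solution on ${\bf R}^3$ (see Maxwell [13]). Let $m_0$ be the mass of $\psi^4g$.

An *end* is a smooth solution of (1.1) near infinity with $\phi\to1$ and $P=O^\infty(r^{-2})$. Such a solution is *global* if it is defined on all of ${\bf R}^3$. An end *extends* if some global solution coincides with it outside a compact set.

Beig and Ó Murchadha [1] treated the linear part of (1.1). Their Theorem 4 states that finitely many multipole moments of $P$ can be prescribed, apart from conditions which conformal Killing vectors (CKV's) impose on ten "exceptional" moments. Here we include the Hamiltonian constraint, and we prescribe the entire end in place of finitely many moments. We show that the only new obstruction is one inequality between the energy and the ten exceptional moments (Theorem 4 below).

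The linear theory has advanced considerably since [1]. Delay [7] glued TT tensors on bounded domains, Hintz [9] studied underdetermined elliptic equations with full expansions at infinity, and Isett, Mao, Oh and Tao [11] constructed solution operators with prescribed support. These results give no control of $\phi$.

For the nonlinear constraints, exact gluing is due to Corvino [4], Corvino and Schoen [5], and Chruściel and Delay [3]. Huang, Schoen and Wang [10] realized all ADM charges with timelike four-momentum. Czimek and Rodnianski [6] and Mao, Oh and Tao [12] glued data under inequalities between the charges. In all of these constructions the conformal class is allowed to change. Within the conformal method, Bieri et al. [2] prescribe leading asymptotic terms, but not the end itself.

The difficulty in a fixed class is that $\phi$ solves a determined elliptic equation, so a local change of $P$ is normally felt everywhere. Touati and Wan [17] give up conformal deformations for this reason in their recent localization of scalar curvature.

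We create energy by rapidly oscillating TT tensors. This idea goes back to Nash [14] and is used for the constraints in [6, 16, 17]. The new step is the removal of the error. We arrange the waves in shells which accumulate at the boundary of the gluing region, and we cancel the error of each shell by adjusting the amplitude a few shells further out.

## 2 The conformal charges

We write $(LW)_{ab}=D_aW_b+D_bW_a-\frac23g_{ab}D_cW^c$. For a bounded, connected open set $\Omega$ with smooth boundary, $\dot C^\infty(\bar\Omega)$ denotes the smooth fields on ${\bf R}^3$ supported in $\bar\Omega$. The following two facts are derived from known results in the Appendices.

**Lemma 1:** There is a continuous linear map $S$ which assigns to each $j\in\dot C^\infty(\bar\Omega)$ that is $L^2$-orthogonal to the CKV's of $\Omega$ a symmetric trace-free tensor $Sj\in\dot C^\infty(\bar\Omega)$ with $\operatorname{div}Sj=j$.

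Let $\mathfrak c$ be the ten-dimensional space of CKV's of the flat metric.

**Lemma 2:** Let $W$ be a vector field near infinity, locally in $H^1$, with $LW\in L^2$. Then there is a unique $\xi_W\in\mathfrak c$ such that the mean of $|W-\xi_W|^2$ over $\{R<r<2R\}$ tends to zero as $R\to\infty$.

Suppose $P=O(r^{-2})$ is TT near infinity. For $\xi\in\mathfrak c$ we have $P\cdot L\xi=O(r^{-1-\tau})$, which is integrable. Hence the *charges*

$$
q(\xi)=\lim_{R\to\infty}\oint_{r=R}P_{ab}\,\xi^a\,dS^b \tag{2.1}
$$

exist and define $q\in\mathfrak c^*$. They are conformally invariant, and the translations give $8\pi$ times the ADM momentum $\bf p$.

Let $\vartheta_R=\vartheta(r/R)$ be a cut-off equal to 1 for $r\le R$ and to 0 for $r\ge2R$. Averaging (2.1) over spheres and using Lemma 2, we get

$$
-\lim_{R\to\infty}\int P(D\vartheta_R,W)\,dV=q(\xi_W). \tag{2.2}
$$

Put $\mathfrak k=\{\xi_\lambda:\lambda\text{ is a CKV of }({\bf R}^3,g)\}$. By (2.2), the charges of a global TT tensor vanish on $\mathfrak k$.

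The charges are the exceptional moments of [1]. There $P=Q+LW$, with a source $Q$ of fast decay, and the moments are surface integrals $\langle\lambda|W\rangle$. The exceptional ones belong to fields $\lambda$ asymptotic to some $\xi\in\mathfrak c$. Condition (1.2) corresponds to $K\ge3$ in [1]. In that case $Q$ and $L\lambda$ decay too fast to contribute to these integrals, so $\langle\lambda|W\rangle=q(\xi)$.

The argument in [1, (4.14)–(4.18)] uses only the decay of $g$. It realizes every finite string of moments which annihilates those $\lambda$ that are CKV's. In particular,

$$
\text{every } q \text{ with } q|_{\mathfrak k}=0 \text{ is the charge of a global TT tensor } P_q=O^\infty(r^{-2}), \tag{2.3}
$$

and $P_q$ can be chosen linear in $q$.

We need the following version of Delay's linear gluing, in which the change is small in $L^2$.

**Theorem 1:** Let $P_1$ be TT on ${\bf R}^3$ and $P_2$ be TT near infinity. Suppose both are smooth and $O(r^{-2})$ and have the same charges. Then $P_1$ is the limit, in $L^2$ and in $C^\infty_{\rm loc}$, of smooth global TT tensors, each equal to $P_2$ outside a compact set.

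**Proof:** CKV's obey unique continuation and form a space of dimension at most ten. So on every sufficiently large ball, all CKV's are restrictions of global ones.

Cut off $P_2-P_1$ on the inside. The divergence of the result has compact support, and by (2.2) it is orthogonal to the global CKV's. Lemma 1 then yields a global TT tensor $X$ equal to $P_2-P_1$ near infinity. Its charges vanish. It suffices to approximate $X$ by compactly supported TT tensors $X_i$, since $P_1+X-X_i$ then has the required properties.

We apply the Hahn–Banach theorem in the space of smooth, square integrable trace-free tensors, with the topology of $L^2\cap C^\infty_{\rm loc}$. A continuous functional $T$ is the sum of an $L^2$ tensor and a compactly supported distribution. Suppose $T$ annihilates all compactly supported TT tensors.

On a large ball, define $\langle W,j\rangle=-\frac12\langle T,Sj\rangle$ for $j$ orthogonal to the CKV's, and extend $W$ continuously to all test fields. For a trace-free test tensor $Q$ in the ball, $Q-S\operatorname{div}Q$ is TT with compact support. Thus $\langle T,Q\rangle=-2\langle W,\operatorname{div}Q\rangle$, that is, $T=LW$.

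The fields $W$ obtained on two large balls differ by a global CKV. They can therefore be adjusted to give $T=LW$ on ${\bf R}^3$. Near infinity $LW\in L^2$, and $W\in H^1_{\rm loc}$ by ellipticity. Now (2.2) gives

$$
\langle T,X\rangle=\lim\,\langle LW,\vartheta_RX\rangle=-2\lim\int X(D\vartheta_R,W)\,dV=0 .
$$

So $X$ lies in the required closure. $\square$

## 3 The replacement of matter by waves

This section is local, and (1.2) plays no role. If $P$ is TT and $H(\phi,P)\ge0$, the data describe matter at rest. We show that such matter can be removed without affecting its surroundings.

**Theorem 2:** Let $\Omega\subset{\bf R}^3$ be bounded, connected and open, with smooth boundary. Let $g$, $\phi_*>0$ and the TT tensor $P_*$ be smooth near $\bar\Omega$. Suppose that $f=H(\phi_*,P_*)$ is non-negative, not identically zero, and compactly supported in $\Omega$. Then (1.1), with the same $g$, has a smooth solution $(\phi,P)$ which equals $(\phi_*,P_*)$ outside $\Omega$.

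**Proof:** By conformal covariance we may take $\phi_*=1$, so that $\mathcal R=|P_*|^2+f\ge0$.

*Step 1: spreading the matter to the boundary.* Choose a closed ball $\mathcal B\subset\{f>0\}$. There is $\rho\in C^\infty(\bar\Omega)$ with $0<\rho\le\frac12$ in $\Omega$, $\rho=0$ on $\partial\Omega$, and $d\rho\ne0$ on $\bar\Omega\setminus\operatorname{int}\mathcal B$. It is obtained by moving the critical points of a Morse function into $\mathcal B$ [8, Lemma 1.1].

Fix a smooth function $\sigma$ with $\sigma=0$ on $(-\infty,0]$, $\sigma=1$ on $[1,\infty)$ and $0\le\sigma'\le2$. Take $N\ge7$ and a sequence $s_i$ with $s_1\ge1$, $s_{i+1}\ge s_i+1$, and $e^{-s_1}\le\rho$ on $\operatorname{supp}f$. For $0<t\le1$ define

$$
k(t)=e^{-h(s)},\qquad s=\log\frac1t,\qquad h(0)=0,\qquad h'(s)=N+\sum_i\sigma(s-s_i). \tag{3.1}
$$

The sequence will be chosen in Step 4. **All constants $C,C_j,\dots$ below are independent of this sequence**, of the index $n$, and of the quantities $\eta,\Lambda,\mu,w$ introduced later.

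We have $N\le h'\le N+s$ and $0\le h''\le2$. The higher derivatives of $h$ are bounded, and $h'\to\infty$. Thus $k$ is increasing, $k\le t^N$, and $k$ vanishes to infinite order at $t=0$. With $\kappa=h'/t\in[N,Nt^{-2}]$,

$$
k'=\kappa k,\qquad k''\ge\tfrac12\kappa^2k,\qquad |k^{(j)}|\le C_j\kappa^jk,\qquad k(t)\le Ct^{-1}k(t/2). \tag{3.2}
$$

Put $\phi_0=1-\varepsilon k(\rho)$, with $0<\varepsilon\le\frac12$. Then

$$
f_0:=H(\phi_0,P_*)=f+\varepsilon\left(8k''|d\rho|^2+8k'\Delta\rho-\mathcal Rk\right)-|P_*|^2\left(\phi_0^{-7}-1\right).
$$

Fix $N$ so large that, outside $\mathcal B$, the term with $k''$ is at least twice the sum of the absolute values of the other terms containing $k$. Then fix $\varepsilon$ so small that $f_0\ge f/2$ on $\mathcal B$. Since $k=\rho^N$ on $\operatorname{supp}f$, the function $f_0$ is comparable to $\kappa^2k$ throughout $\Omega$. Hence

$$
C^{-1}k\le f_0\le C\rho^{-4}k,\qquad |\partial^jf_0|\le C_j\rho^{-2j}f_0 . \tag{3.3}
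$$

Call a function *tame* if its $j$-th derivatives are bounded by $C_j\rho^{-2j}$ for every $j\ge0$. Both $\phi_0$ and $f_0$ are tame. So is the non-negative potential $V$ in

$$
\mathcal L=-8\Delta+V,\qquad V=\mathcal R+7|P_*|^2\phi_0^{-8}+7f_0\phi_0^{-1}.
$$

*Step 2: moving errors towards the boundary.* For $n\ge1$ put

$$
\delta_n=2^{-n},\qquad k_n=k(\delta_n),\qquad U_n=\{\delta_n/2<\rho<2\delta_n\}.
$$

Choose functions $\chi_n=\chi(\rho/\delta_n)\in C_0^\infty(U_n)$ with $\sum\chi_n^2=1$. Choose also $\zeta_n=\zeta(\rho/\delta_n)$, equal to 1 for $\rho\ge\delta_n/4$ and to 0 for $\rho\le\delta_n/8$.

Let $\eta>0$, and suppose that $e\in C^0(\Omega)$ satisfies

$$
\|\chi_n^2e\|_{W^{-1,4}(\Omega)}\le\eta\,k_n\delta_n^6\qquad\text{for all }n. \tag{3.4}
$$

Solve $\mathcal Lw_n=-\chi_n^2e$ in $W_0^{1,4}(\Omega)$. Since $0\le V\le C$, the energy estimate and the $W^{1,4}$ estimate for $\Delta$ give

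$$
\|w_n\|_{W^{1,4}}+\sup|w_n|\le C\eta k_n\delta_n^6 .
$$

Define

$$
w=\sum_n\zeta_nw_n,\qquad \mu=-\sum_n\left(16\,D\zeta_n\cdot Dw_n+8w_n\Delta\zeta_n\right). \tag{3.5}
$$

Then $\mathcal Lw=\mu-e$ in $\Omega$, and we claim that

$$
|\partial^j\mu|\le C_j\eta\,\rho^{-2j}k(\rho)\quad(j\ge0),\qquad \|w\|_{W^{1,4}(U_n)}+\sup_{U_n}|w|\le C\eta k_n . \tag{3.6}
$$

The $n$-th term of $\mu$ is supported in $\delta_n/8\le\rho\le\delta_n/4$, while $\mathcal Lw_n=0$ for $\rho<\delta_n/2$. Interior estimates on balls of radius comparable to $\delta_n^2$ bound the $j$-th derivatives of this term by $C_j\eta k_n\delta_n^{3-2j}$. By (3.2), $k_n\delta_n^3\le Ck(\delta_n/8)$, which proves the first estimate.

On $U_n$, only the terms $\zeta_lw_l$ with $l\ge n-3$ contribute to $w$. Their norms add up to at most $C\eta\sum_{l\ge n-3}k_l\delta_l^5\le C\eta k_n$. This proves the second estimate.

Let $\mathcal K$ be the set of all pairs $(\mu,w)$ obeying (3.6) with the constants just obtained. It is a convex, compact subset of $C^\infty(\Omega)\times C^0(\Omega)$, with the topologies of local convergence.

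*Step 3: the waves.* Let $(\mu,w)\in\mathcal K$. For small $\eta$ we have $|\mu|\le f_0/2$. By (3.2), (3.3) and (3.6), the amplitude $b=\left((f_0+\mu)\phi_0^7\right)^{1/2}$ satisfies

$$
b\le C,\qquad|\partial^jb|\le C_j\rho^{-2j}b,\qquad b^2\le Ck_n\delta_n^{-5}\ \text{ on }U_n . \tag{3.7}
$$

Put $z=x^3$. Let $e_1,e_2$ be a smooth $g$-orthonormal frame of the planes $z={\rm const}$, and let $\Theta=(e_1\otimes e_2+e_2\otimes e_1)/\sqrt2$. Then $\Theta$ is trace-free, $|\Theta|=1$ and $\Theta(Dz,\cdot)=0$. The frequencies are

$$
\nu_n=\Lambda\delta_n^{-13},\qquad\Lambda\gg1 .
$$

For fixed $n$, define trace-free tensors $\beta_l$ and functions $\gamma_l$ by $\beta_0=\sqrt2\,\chi_nb\,\Theta$, $\gamma_{-1}=\gamma_{-2}=0$ and

$$
\begin{aligned}
i\beta_{l+1}(Dz,\cdot)&=-\operatorname{div}\beta_l,\\
8|dz|^2\gamma_l&=2\phi_0^{-7}P_*\cdot\beta_l+8i\left(2Dz\cdot D\gamma_{l-1}+\gamma_{l-1}\Delta z\right)-\mathcal L\gamma_{l-2}.
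\end{aligned}
$$

The first equation is solved with a fixed right inverse of the surjective bundle map $\beta\mapsto\beta(Dz,\cdot)$. All these fields are supported in $\operatorname{supp}\chi_n$. By induction, their $j$-th derivatives are bounded by $C_{lj}\delta_n^{-2(l+j)}b$. Set

$$
B_n={\rm Re}\Big(e^{i\nu_nz}\sum_{l\le I}\nu_n^{-l}\beta_l\Big),\qquad v_n={\rm Re}\Big(e^{i\nu_nz}\sum_{l\le I}\nu_n^{-l-2}\gamma_l\Big).
$$

Here $I=I(\nu_n)$ is the largest integer $I\le\nu_n$ such that $C_{lj}\le\nu_n^{1/8}$ for all $l,j\le I+2$. It exists once $\Lambda$ is large, and it tends to infinity with $\nu_n$.

Since $\delta_n^{-2}\le\nu_n^{1/2}$, the sums are dominated by geometric series. Therefore

$$
B_n=\sqrt2\,\chi_nb\cos(\nu_nz)\,\Theta+O(b\,\nu_n^{-1}\delta_n^{-2}),\qquad|\partial^jv_n|\le C_jb\,\nu_n^{j-2}, \tag{3.8}
$$

and the $j$-th derivatives of $\sum_{l\le I}\nu_n^{-l}\beta_l$ are bounded by $C_j\delta_n^{-2j}b$.

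By the recursion, only terms from the last two orders survive in $\operatorname{div}B_n$ and in $\mathcal Lv_n-2\phi_0^{-7}P_*\cdot B_n$. Since $I\to\infty$, we obtain for all $j$ and $p$

$$
\|\operatorname{div}B_n\|_{C^j}+\sup\left|\mathcal Lv_n-2\phi_0^{-7}P_*\cdot B_n\right|\le C_{jp}\,\nu_n^{-p}. \tag{3.9}
$$

Let $B=\sum B_n$ and $v=\sum v_n$. The amplitude $b$ vanishes to infinite order at $\partial\Omega$, whereas $\nu_n$ grows only like a power of $1/\rho$. So $B$ and $v$ belong to $\dot C^\infty(\bar\Omega)$.

The field $\operatorname{div}B$ is orthogonal to the CKV's of $\Omega$, and by (3.9) its $C^j$ norm is at most $C_j\Lambda^{-1}$. With $Z=-S\operatorname{div}B$, the tensor

$$
P=P_*+B+Z
$$

is exactly TT. Put $e_0=\mathcal Lv-2\phi_0^{-7}P_*\cdot B$. Lemma 1, Taylor's theorem at $\partial\Omega$ and (3.9) give

$$
|Z|+|e_0|\le C_p\Lambda^{-1}\delta_n^{\,p}\qquad\text{on }U_n,\ \text{for every }p. \tag{3.10}
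$$

*Step 4: the choice of $k$.* The constants $C_p$ in (3.10) do not depend on the sequence $s_i$. We may therefore now choose $s_i$ so large that $C_{N+i+7}\,e^{-s_i}\le1$.

Suppose $s_i\le\log(1/\delta_n)<s_{i+1}$. Then $k_n\ge\delta_n^{N+i}$ by (3.1), and we use (3.10) with $p=N+i+7$. If $\log(1/\delta_n)<s_1$, then $k_n=\delta_n^N$, and we use $p=N+6$. In both cases

$$
|Z|+|e_0|\le C\Lambda^{-1}k_n\delta_n^6\qquad\text{on }U_n . \tag{3.11}
$$

*Step 5: the error.* Put $\phi=\phi_0+v+w$. For small $\eta$ and large $\Lambda$ we have $\phi\ge\frac14$. Define $e$ by

$$
H(\phi,P)=\mathcal Lw-\mu+e. \tag{3.12}
$$

The derivatives of $w$ cancel in this definition, so $e$ is a continuous function on $\Omega$. Write $Y=|B|^2-b^2$. Expanding $\phi^{-7}$ about $\phi_0$ and using $b^2\phi_0^{-7}=f_0+\mu$, we find

$$
e=e_0-\phi_0^{-7}Y+7\phi_0^{-8}(2P_*\cdot B+Y)\,w+O\!\left(b|v|+w^2+|\mu||w|+|Z|\right). \tag{3.13}
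$$

Only consecutive $\chi_l$ overlap. Thus (3.8) gives, on $U_n$,

$$
\begin{aligned}
Y={}&b^2\sum_l\chi_l^2\cos2\nu_lz+2b^2\sum_l\chi_l\chi_{l+1}\left[\cos(\nu_{l+1}+\nu_l)z+\cos(\nu_{l+1}-\nu_l)z\right]\\
&+O(b^2\nu_n^{-1}\delta_n^{-2}).
\end{aligned}
$$

Every frequency occurring on $U_n$, here or in $P_*\cdot B$, is at least $C^{-1}\nu_n$. For $F$ of compact support, one integration by parts shows that

$$
\|Fe^{i\nu z}\|_{W^{-1,4}}\le C\nu^{-1}\|F\|_{W^{1,4}} .
$$

Apply this to the oscillating terms of (3.13), multiplied by $\chi_n^2$. By (3.6) and (3.7), they contribute at most

$$
C\nu_n^{-1}k_n\delta_n^{-7}=C\Lambda^{-1}k_n\delta_n^6 .
$$

The remainder in $Y$ and the term $b|v|$ obey the same bound pointwise. Finally, since $N\ge7$,

$$
w^2+|\mu||w|\le C\eta^2k_n^2\delta_n^{-1}\le C\eta^2k_n\delta_n^6 .
$$

Together with (3.11), these estimates yield

$$
\|\chi_n^2e\|_{W^{-1,4}}\le C(\Lambda^{-1}+\eta^2)\,k_n\delta_n^6 .
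$$

Fix first $\eta$ small and then $\Lambda$ large, so that (3.4) holds.

*Step 6: the fixed point.* Applying (3.5) to this $e$ defines a map $\mathcal K\to\mathcal K$. The map is continuous. Indeed, each $B_n$ and $v_n$ depends continuously on $\mu$, and by (3.9) and Lemma 1 so does $Z$. Hence each $\chi_n^2e$ depends continuously on $(\mu,w)$, and the series (3.5) converge uniformly on $\mathcal K$.

The Schauder–Tychonoff theorem gives a fixed point. At this point $\mathcal Lw=\mu-e$, so by (3.12) the equation $H(\phi,P)=0$ holds weakly in $\Omega$.

The supremum and the $W^{1,4}$ norm of $\phi-1$ on $U_n$ are $O(\delta_n^p)$ for every $p$. So the extension of $\phi$ by 1 is continuous and locally in $W^{1,4}$. Multiplying test functions by $\zeta_n$ and letting $n\to\infty$ shows that it is a weak solution across $\partial\Omega$. Since $P$ is smooth, elliptic regularity makes $\phi$ smooth. $\square$

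**Remark:** Take $g=\delta$ and $P_*=0$, and let $\phi_*-1$ be the Newtonian potential of a smooth, positive, spherically symmetric shell. Theorem 2 then gives conformally flat, maximal vacuum data on ${\bf R}^3$ which are exactly flat inside an annulus and exactly Schwarzschild outside it. The mass and the two coordinate radii are arbitrary.

## 4 The energy threshold

In the proofs of Theorems 3 and 4 we use the scalar-flat metric $\psi^4g$ as background. This changes neither the charges nor the conclusion of Theorem 1.

Let $\mathcal G$ be the Green operator of $-8\Delta$. For a global TT tensor $P=O^\infty(r^{-2})$ and $c\ge1$, the functions $c$ and $c+\mathcal G|P|^2$ are sub- and supersolutions of $H(\cdot,P)=0$. Hence there is a solution $u_c\to c$. By the maximum principle it is unique and satisfies $u_1\le u_c\le cu_1$. Standard weighted estimates give

$$
u_c=c+\frac{a_c}{2r}+O(r^{-3/2}),\qquad\partial_ru_c=-\frac{a_c}{2r^2}+O(r^{-5/2}),\qquad a_c=\frac1{16\pi}\int|P|^2u_c^{-7}dV, \tag{4.1}
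$$

uniformly for $1\le c\le2$. The ADM energy of $(u_1,P)$ is

$$
E[P]=m_0+a_1. \tag{4.2}
$$

The conformal factor of any end of energy $E$ has the expansion (4.1), with $c=1$ and coefficient $E-m_0$.

If $u,u'$ are the solutions with $c=1$ for $P,P'$, the maximum principle gives

$$
|u-u'|\le\mathcal G\left|\,|P|^2-|P'|^2\right| .
$$

So if $P'\to P$ in $L^2$ and in $C^\infty_{\rm loc}$, then $u'\to u$ locally uniformly, and hence in $C^\infty_{\rm loc}$. By (4.1) and dominated convergence, also $E[P']\to E[P]$.

**Theorem 3:** Let $(\phi_1,P_1)$ be a global solution and $(\phi_2,P_2)$ an end. Suppose they have the same charges and that their energies satisfy $E_2>E_1$. Then $(\phi_2,P_2)$ extends. The extension can be chosen arbitrarily close to $(\phi_1,P_1)$ in any $C^j$ norm on any compact set.

**Proof:** By Theorem 1 and the continuity just noted, there is a global TT tensor $P$ which equals $P_2$ near infinity, has $E[P]<E_2$, and for which $(u_1,P)$ is as close to $(\phi_1,P_1)$ as we wish.

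As $c\downarrow1$ we have $a_c\to a_1<E_2-m_0$. By (4.1) there is a radius $R_1$, beyond the given compact set, such that for all $c\ge1$ near 1

$$
P=P_2\quad\text{and}\quad\partial_r(\phi_2-u_c)<0\qquad\text{for }r\ge R_1 .
$$

For $c=1$ this implies $\phi_2>u_1$ on $r\ge R_1$. Fix $c>1$ so close to 1 that $\phi_2>u_c$ on $r=R_1$ and that $u_c$ is close to $u_1$ on the compact set.

The ratio $\theta=\phi_2/u_c$ exceeds 1 on $r=R_1$ and tends to $1/c<1$. So for small $\alpha>0$, the set $\{|\theta-1|\le\alpha\}$ is a non-empty compact subset of $\{r>R_1\}$. On this set $|d\theta|$ is bounded below, uniformly as $\alpha\to0$.

We now round off the corner of $\min(\theta,1)$. Let $\omega\ge0$ be a smooth even function of integral 1, supported in $[-1,1]$ and non-increasing on $[0,1]$. Define $F$ by

$$
F(t)=t\quad\text{for }t\le1-\alpha,\qquad F''(1+\alpha s)=-\alpha^{-1}\omega(s).
$$

Since $\omega$ is even, $F=1$ for $t\ge1+\alpha$. Put $\phi_*=u_c$ for $r\le R_1$ and $\phi_*=u_cF(\theta)$ for $r\ge R_1$. This function is smooth and equals $\phi_2$ near infinity.

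In the background $u_c^4g$ the scalar curvature is $|P|^2$, and $\theta$ solves $8\Delta\theta=|P|^2G(\theta)$, where $G(t)=t-t^{-7}$. In this background, therefore,

$$
H(F(\theta),P)=-8F''(\theta)|d\theta|^2+|P|^2\left[G(F(\theta))-F'(\theta)G(\theta)\right]. \tag{4.3}
$$

This vanishes where $|\theta-1|\ge\alpha$. Elsewhere write $\theta=1+\alpha s$. By the monotonicity of $\omega$:

- for $s\ge0$, we have $0\le F'\le\omega(s)$ and $0\le1-F\le\alpha\omega(s)$;
- for $s\le0$, we have $0\le1-F'\le\omega(s)$ and $0\le\theta-F\le\alpha\omega(s)$.

In both cases the bracket in (4.3) is $O(\alpha\omega(s))$. Hence

$$
H(F(\theta),P)\ge\omega(s)\left(8\alpha^{-1}|d\theta|^2-C\alpha\right).
$$

For small $\alpha$, the function $H(\phi_*,P)$ is thus non-negative, not identically zero, and compactly supported in an annulus $R_1<r<R_2$. Applying Theorem 2 on this annulus completes the proof. $\square$

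For $q\in\mathfrak c^*$, define the threshold

$$
E_*(q)=\inf\{\text{energies of global solutions with charges }q\},\qquad\inf\emptyset=+\infty. \tag{4.4}
$$

It depends only on $q$ and on the conformal class with its normalization at infinity. Our main result is

**Theorem 4:** Consider an end with energy $E$ and charges $q$.

a) The end extends if $E>E_*(q)$. It does not extend if $E<E_*(q)$.

b) $E_*(q)$ is finite exactly when $q$ vanishes on $\mathfrak k$. In that case
$$\max(m_0,|{\bf p}|)\le E_*(q)\le m_0+C|q|^2 .$$

c) If $q=0$, the end extends exactly when either $E>m_0$, or $(\phi,P)=(\psi,0)$ near infinity.

d) If $g=\delta$, the end extends exactly when either $q=0$ and $E>0$, or $(\phi,P)=(1,0)$ near infinity.

**Proof:** If $E>E_*(q)$, there is a global solution with charges $q$ and energy less than $E$, and Theorem 3 applies. The second half of a) follows from the definition (4.4).

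For b), we saw after (2.2) that $q|_{\mathfrak k}=0$ is necessary. Conversely, (2.3), (4.1) and (4.2) give

$$
E_*(q)\le m_0+\frac1{16\pi}\int|P_q|^2dV\le m_0+C|q|^2 .
$$

The lower bounds come from (4.2) and from the positive energy theorem [18].

By b) we have $E_*(0)=m_0$, and by (4.1) a global solution with $E=m_0$ has $P=0$. This proves c). For $g=\delta$ we have $\mathfrak k=\mathfrak c$, $\psi=1$ and $m_0=0$, which gives d). $\square$

**Remark:** For $q\ne0$ we do not decide the borderline case $E=E_*(q)$, and we have no closed formula for $E_*(q)$. What Theorem 4 establishes is that, off this borderline, no property of the end other than $E$ and $q$ matters.

Finally we return to multipole moments, and obtain the nonlinear counterpart of Theorems 4 and 4' of [1].

**Theorem 5:** Let $g$ satisfy the hypotheses of [1] for some $K\ge3$, and assume that $\psi$ exists. Prescribe the moments of [1] up to order $K$, with exceptional part $q$, together with a number $E>E_*(q)$. Then there is a global solution of (1.1) which has these moments and energy $E$.

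If $g$ is flat outside a compact set, the source of $P$ can be chosen with compact support. In that case one may prescribe the whole infinite string of moments, provided the multipole series converges uniformly for large $r$.

**Proof:** Since $E_*(q)$ is finite, $q$ vanishes on $\mathfrak k$. So [1] provides a TT tensor $P_2=Q+LW$ with the given finite string of moments. For an infinite string in a flat end, let $W$ be the sum of the multipole series and put $P_2=LW$ near infinity.

On $\{r>R\}$ we solve $H(\phi_2,P_2)=0$ with $\phi_2=1+E/(2r)+u$. The flat Laplacian has a right inverse from the Hölder space with weight $r^{-7/2}$ to the one with weight $r^{-3/2}$, and by scaling it is bounded independently of $R$. The remaining terms of the equation are $O(r^{-4})$, and their Lipschitz constant in $u$ tends to zero as $R\to\infty$. For large $R$, the contraction principle therefore gives an end of energy $E$.

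By Theorem 4 this end extends to a global solution $(\phi,P)$. Extend $W$ smoothly to ${\bf R}^3$ if necessary. The source $P-LW$ coincides near infinity with $Q$, or with zero in the case of the infinite string. So $P$ has the required moments and a source of the required decay. In the flat case $Q$ can be taken with compact support by [1, Theorem 4']. $\square$

## Appendix A

We derive Lemma 1 from [11, Theorem 1.2]. That theorem applies to the divergence on trace-free symmetric tensors, which satisfies condition (FC) of [11]. It says the following. Let $U$ be a bounded open set whose closure is star-shaped with respect to a closed ball in $U$. Then there is one operator $S_U$, bounded from $H_0^s(U)$ to $H_0^{s+1}(U)$ for every $s\ge0$, such that $\operatorname{div}S_U-1$ has finite rank and takes values in $C_0^\infty(U)$.

Cover $\bar\Omega$ by finitely many open sets whose intersections with $\Omega$ are of this type. A partition of unity gives a continuous operator $S_1$ on $\dot C^\infty(\bar\Omega)$ with $\operatorname{div}S_1=1-\Pi$, where $\Pi$ is continuous and of finite rank. The range of $\operatorname{div}$ contains $\ker\Pi$, so it is closed.

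A functional annihilating this range restricts on $\Omega$ to a solution of $LW=0$. This solution is a CKV and is smooth up to the boundary [7]. Since $C_0^\infty(\Omega)$ is dense in $\dot C^\infty(\bar\Omega)$, the functional is integration against $W$. The range therefore consists precisely of the fields orthogonal to the CKV's.

For such a field $j$, the field $\Pi j=j-\operatorname{div}S_1j$ lies in the finite-dimensional space $\operatorname{ran}\Pi\cap\operatorname{ran}\operatorname{div}$. Choose a linear right inverse $S_2$ of $\operatorname{div}$ on this space, and put $S=S_1+S_2\Pi$. $\square$

## Appendix B

To prove Lemma 2, let $\|\cdot\|_i$ be the root mean square over $\{2^i<r<2^{i+2}\}$. Split $\xi\in\mathfrak c$ into homogeneous parts $\xi^{(d)}$, $d=0,1,2$, and put $|\xi|_i=\sum_d2^{id}|\xi^{(d)}|$. This norm is equivalent, uniformly in $i$, to the root mean square over that shell or either of its dyadic halves. It satisfies $|\xi|_i\le|\xi|_{i+1}\le4|\xi|_i$.

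Korn's inequality for the flat conformal Killing operator $L_\delta$ (Reshetnyak [15]) provides $\xi_i\in\mathfrak c$ with

$$
\|W-\xi_i\|_i+2^i\|\partial(W-\xi_i)\|_i\le C\,2^i\|L_\delta W\|_i .
$$

We have $L_\delta W-LW=O(r^{-\tau}|\partial W|+r^{-\tau-1}|W|)$ and $2^i\|LW\|_i\le C2^{-i/2}$. For large $i$, the terms containing $W-\xi_i$ can be absorbed on the left, leaving

$$
\|W-\xi_i\|_i\le C\left(2^{-i/2}+2^{-i\tau}|\xi_i|_i\right). \tag{B.1}
$$

Comparing on the overlap of consecutive shells, we get

$$
|\xi_{i+1}-\xi_i|_i\le C\left(2^{-i/2}+2^{-i\tau}(|\xi_i|_i+|\xi_{i+1}|_i)\right).
$$

Since $\sum2^{-i\tau}$ converges, it follows that $4^{-i}|\xi_i|_i$ is bounded. The right-hand sides of both inequalities are then $O(2^{-i\epsilon})$, where $\epsilon=\min(\frac12,\tau-2)>0$.

Hence $\xi_i$ converges to some $\xi_W$, and $|\xi_W-\xi_i|_i=O(2^{-i\epsilon})$. Together with (B.1) this gives $\|W-\xi_W\|_i\to0$. Uniqueness holds because no non-zero element of $\mathfrak c$ tends to zero in the mean. $\square$

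## References

[1] R. Beig, N. Ó Murchadha, The momentum constraints of general relativity and spatial conformal isometries, Commun. Math. Phys. 176 (1996) 723–738; gr-qc/9412029.

[2] L. Bieri, D. Garfinkle, J. Isenberg, D. Maxwell, J. Wheeler, Asymptotically Euclidean solutions of the constraint equations with prescribed asymptotics, arXiv:2512.21274.

[3] P. T. Chruściel, E. Delay, On mapping properties of the general relativistic constraints operator in weighted function spaces, with applications, Mém. Soc. Math. France 94 (2003).

[4] J. Corvino, Scalar curvature deformation and a gluing construction for the Einstein constraint equations, Commun. Math. Phys. 214 (2000) 137–189.

[5] J. Corvino, R. Schoen, On the asymptotics for the vacuum Einstein constraint equations, J. Differential Geom. 73 (2006) 185–217.

[6] S. Czimek, I. Rodnianski, Obstruction-free gluing for the Einstein equations, arXiv:2210.09663.

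[7] E. Delay, Smooth compactly supported solutions of some underdetermined elliptic PDE, with gluing applications, Comm. Partial Differential Equations 37 (2012); arXiv:1003.0535.

[8] A. V. Fursikov, O. Yu. Imanuvilov, Controllability of Evolution Equations, Seoul National University, 1996.

[9] P. Hintz, Underdetermined-elliptic PDE on asymptotically Euclidean manifolds, and generalizations, arXiv:2302.12904.

[10] L.-H. Huang, R. Schoen, M.-T. Wang, Specifying angular momentum and center of mass for vacuum initial data sets, Commun. Math. Phys. 306 (2011); arXiv:1008.4996.

[11] P. Isett, Y. Mao, S.-J. Oh, Z. Tao, Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory, arXiv:2509.04617.

[12] Y. Mao, S.-J. Oh, Z. Tao, Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties, arXiv:2308.13031.

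[13] D. Maxwell, Solutions of the Einstein constraint equations with apparent horizon boundaries, Commun. Math. Phys. 253 (2005) 561–583.

[14] J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954) 383–396.

[15] Yu. G. Reshetnyak, Estimates for certain differential operators with finite-dimensional kernel, Siberian Math. J. 11 (1970) 315–326.

[16] A. Touati, High-frequency solutions to the constraint equations, arXiv:2206.13062.

[17] A. Touati, J. Wan, Local flexibility of scalar curvature and applications, arXiv:2612.39359.

[18] E. Witten, A new proof of the positive energy theorem, Commun. Math. Phys. 80 (1981) 381–402.
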